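\documentclass[11pt]{amsart}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\Pp}{\mathcal{P}}
\newcommand{\Rr}{\mathcal{R}}
\newcommand{\Nn}{\mathcal{N}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\uu}{\mathsf{u}}
\newcommand{\vv}{\mathsf{v}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[Boundary layer expansions near the Blasius flow]{A Short Construction of Boundary Layer Expansions\\ near the Blasius Flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Iyer and Masmoudi that constructs, for all $x>0$, a high order Euler--Prandtl approximation to the 2D stationary Navier--Stokes equations. After one integration in $y$, the linearized Prandtl equation becomes a convection--diffusion equation with a Neumann condition, and the nonlinear equation differs from it by a quadratic flux. A single energy lemma then produces all the boundary layers, and improves their decay from $x^{-1/4+}$ to $x^{-1/2+}$. One weight and the derivative count in the original statement cannot hold as printed. We show why, and give an explicit, much larger, regularity requirement on the data.
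\end{abstract}

\maketitle

\section{Introduction}

Steady flow over a flat plate is governed by the Navier--Stokes equations in the quadrant $\{x>0,\ Y>0\}$, with no slip on $\{Y=0\}$ and velocity $[1,0]$ at $Y=\infty$. Let $\eps\in(0,1]$ be the viscosity and put $\kappa=\sqrt\eps$. In Prandtl's variable $y=Y/\kappa$, with the vertical velocity divided by $\kappa$, the equations read
\begin{equation}\label{NS}
\uu\uu_x+\vv\uu_y+P_x=\Delta_\eps\uu,\qquad \uu\vv_x+\vv\vv_y+\eps^{-1}P_y=\Delta_\eps\vv,\qquad \uu_x+\vv_y=0,
\end{equation}
where $\Delta_\eps=\p_y^2+\eps\p_x^2$. Iyer and Masmoudi \cite{IM} constructed an approximate solution of the form
\begin{equation}\label{exp}
\begin{aligned}
\bar u&=1+\sum_{i=1}^{N_1}\kappa^iu^i_E(x,Y)+\sum_{i=0}^{N_1}\kappa^iu^i_p(x,y),\\
\bar v&=\sum_{i=1}^{N_1}\kappa^{i-1}v^i_E(x,Y)+\sum_{i=0}^{N_1}\kappa^iv^i_p(x,y),
\end{aligned}
\end{equation}
on which their global stability theorem \cite{IM2} is built. A remainder of size $\kappa^{N_2}$ added to \eqref{exp} is driven by
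\begin{equation}\label{FR}
\begin{aligned}
F_R&=-\kappa^{-N_2}(\bar u\bar u_x+\bar v\bar u_y+\bar P_x-\Delta_\eps\bar u),\\
G_R&=-\kappa^{-N_2}(\bar u\bar v_x+\bar v\bar v_y+\eps^{-1}\bar P_y-\Delta_\eps\bar v).
\end{aligned}
\end{equation}
Our purpose is to construct \eqref{exp} and to estimate \eqref{FR} by a shorter route.

\subsection{The Expansion and Its Data}

The Prandtl and Euler terms are found alternately. Each Prandtl term is divergence free and decays as $y\to\infty$, so $v^i_p=\int_y^\infty\p_xu^i_p$. The field $[\bar u^0_p,\bar v^0_p]=[1+u^0_p,\ v^0_p-v^0_p|_{y=0}]$ solves the Prandtl equation
\begin{equation}\label{Pr}
\bar u^0_p\p_x\bar u^0_p+\bar v^0_p\p_y\bar u^0_p=\p_y^2\bar u^0_p,\qquad \bar u^0_p|_{y=0}=0,\qquad \bar u^0_p|_{x=0}=\bar U^0_p .
\end{equation}
The Euler terms vanish at $Y=\infty$ and solve
\begin{equation}\label{CR}
\p_xu^i_E=-\p_Yv^i_E,\quad \p_Yu^i_E=\p_xv^i_E,\quad v^i_E|_{Y=0}=-v^{i-1}_p|_{y=0},\quad v^i_E|_{x=0}=V^i_E .
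\end{equation}
Given a field $[a,b]$, set
\[
Lu:=au_x+a_xu+bu_y-a_y\int_0^yu_x-u_{yy}.
\]
For $i\ge1$, with $[a,b]=[\bar u^0_p,\bar v^0_p]$, the Prandtl terms solve
\begin{equation}\label{lin}
Lu^i_p=F^{(i)}_p,\qquad u^i_p|_{y=0}=-u^i_E|_{Y=0},\qquad u^i_p|_{x=0}=U^i_p .
\end{equation}
As in \cite{IM}, the solution for $i=N_1$ is afterwards modified so that $v^{N_1}_p|_{y=0}=0$.

To define $F^{(i)}_p$, let $E_i$ be the Euler part of \eqref{exp} up to index $i$, including the constant $1$, and let $p_i$ be the Prandtl part up to index $i$. Take any two such truncations $E=[E^u,E^v]$ and $p=[p^u,p^v]$, and put
\begin{equation}\label{res}
\begin{gathered}
[\uu,\vv]=E+p,\qquad [\Nn^u,\Nn^v]=(\uu\p_x+\vv\p_y-\Delta_\eps)p+(p^u\p_x+p^v\p_y)E,\\
P=\tfrac12\big(1-(E^u)^2-\eps(E^v)^2\big)+\eps\int_y^\infty\Nn^v,\qquad \Rr(E,p)=\Nn^u+\eps\,\p_x\int_y^\infty\Nn^v .
\end{gathered}
\end{equation}
By \eqref{CR}, $E$ is a potential flow, and it solves \eqref{NS} exactly with the Bernoulli pressure, which is the first term of $P$. Hence $[\uu,\vv,P]$ solves the last two equations of \eqref{NS} exactly, and the first with error $\Rr(E,p)$. Each new layer cancels the current error:
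\begin{equation}\label{Fi}
F^{(i)}_p:=-\kappa^{-i}\Rr_i,\qquad \Rr_i:=\Rr(E_i,p_{i-1}).
\end{equation}
Multiplying this out gives, up to misprints, the forcing terms listed in \cite[Appendix A]{IM}. As there, the terms of \eqref{exp} may depend on $\eps$, and all bounds are uniform in $\eps$. We take for $\bar P$ the pressure \eqref{res} of the full sum.

\subsection{Behavior for Large $x$}

Write $s=1+x$ and $z=y/\sqrt s$. The Blasius flow is
\[
[\bar u_*,\bar v_*]=\Big[f'(z),\ \frac{zf'(z)-f(z)}{2\sqrt s}\Big],\qquad f'''+\tfrac12ff''=0,\quad f(0)=f'(0)=0,\quad f'(\infty)=1 .
\]
The function $f$ exists and is smooth, $f''>0$ on $[0,\infty)$, and $f'-1$ and all its derivatives decay faster than any power of $z$ \cite{Weyl}. We put $v_*=\bar v_*-\bar v_*(x,\infty)$. The theorem says that the leading layer converges to this flow and that the other terms decay.

\subsection{Main Theorem}

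\begin{theorem}\label{main}
Let $N_1=400$, $N_2=200$ and $\frac3{10}<\alpha<\frac12$. Fix an integer $\ell\ge3$ and weights $m_i$ with $m_{N_1}\ge2$ and $m_{i-1}\ge m_i+2$. Set
\begin{equation}\label{orders}
n_i=11^{N_1+1-i}\ell,\qquad -1\le i\le N_1 .
\end{equation}
Assume the following.
\begin{enumerate}
\item $\|\langle y\rangle^{m_0}(\bar U^0_p-\bar u_*(0,\cdot))\|_{C^{n_{-1}}}\le\delta_*$, where $\delta_*$ is sufficiently small.
\item $\|\langle y\rangle^{m_i}U^i_p\|_{C^{n_{i-1}}}\lesssim1$ for $1\le i\le N_1$.
\item For $0\le i\le N_1$, the datum of the $i$th Prandtl layer is compatible to order $2n_i+5$ (Definition \ref{parcomp}). The Euler data $V^i_E$ are compatible (Definition \ref{ellcomp}).
\end{enumerate}
Then all the terms of \eqref{exp} exist for all $x>0$ and attain their data. The field $[\bar u,\bar v]$ is divergence free and vanishes on $\{y=0\}$. For $1\le i\le N_1$ and $k+j+l\le\ell$,
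\begin{align}
\|\langle z\rangle^{m_0}\p_x^k\p_y^j(\bar u^0_p-\bar u_*)\|_{L^\infty_y}&\lesssim\delta_*s^{-\alpha-k-\frac j2},\label{t1}\\
\|\p_x^k\p_y^j(\bar v^0_p-\bar v_*)\|_{L^\infty_y}+\|\langle z\rangle^{m_0}\p_x^k\p_y^j(v^0_p-v_*)\|_{L^\infty_y}&\lesssim\delta_*s^{-\alpha-\frac12-k-\frac j2},\label{t2}\\
\|\langle z\rangle^{m_i}\p_x^k\p_y^ju^i_p\|_{L^\infty_y}+\sqrt s\,\|\langle z\rangle^{m_i}\p_x^k\p_y^jv^i_p\|_{L^\infty_y}&\lesssim s^{-\alpha-k-\frac j2},\label{t3}\\
\|(Y\p_Y)^l\p_x^k\p_Y^j[u^i_E,v^i_E]\|_{L^\infty_Y}&\lesssim s^{-\frac12-k-j}.\label{t4}
\end{align}
Moreover $G_R=0$ and
\begin{equation}\label{t5}
\|s^{\frac{11}{20}+k+\frac j2}\p_x^k\p_y^jF_R\|_{L^2_{xy}}\lesssim\eps^{100},
\end{equation}
so the left side is at most $\eps^5$ for small $\eps$.
\end{theorem}

\begin{remark}\label{compare}
Take $\alpha=\frac13$, $\ell\ge10^4$ and $m_i=10^4-5i$. This gives the estimates of \cite[Theorem 1.1]{IM}, with the exponent $\frac14-\sigma_*$ there improved to $\frac13$. The statements differ at two points, at both of which the printed one fails.

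(a) In \cite{IM} the weight $\langle z\rangle^M$ is placed on $\bar v^0_p-\bar v_*$. For $j\ge1$ this is \eqref{t2}. For $j=0$ the limit at $y=\infty$ must be subtracted, as it is in \eqref{t2}. Indeed, this limit is nonzero when $\bar u^0_p$ is a small $x$-translate of $\bar u_*$.

(b) In \cite{IM} the regularity indices $\ell_i$ are described as large computable constants. The same $\ell_i$ measures the regularity of the datum and the range $2k+j\le\ell_i$ of the conclusion, and this is impossible. Suppose $\p_y^j\bar u^0_p$ and $\p_y^j\bar v^0_p$ are bounded for $j\le\ell_0$. The equation $\p_y^2\bar u^0_p=\bar v^0_p\p_y\bar u^0_p-\bar u^0_p\p_y\bar v^0_p$ then bounds $\p_y^{\ell_0+1}\bar u^0_p$, so $\p_y^{\ell_0}\bar U^0_p$ is Lipschitz. This fails for some small $C^{\ell_0}$ perturbations of $\bar u_*(0,\cdot)$ supported in $[1,2]$, and these satisfy every compatibility condition.

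The two indices must therefore be separated. We leave the range of the conclusion arbitrary and compute the regularity of the data from it by \eqref{orders}. These orders are far larger than the sample values $10^4-5i$ in \cite{IM}, and we make no claim for data that have only the sample regularity. The geometric growth arises in our proof at the corner, where each $x$-derivative uses several $y$-derivatives. We have not tried to optimize it.
\end{remark}

\subsection{Earlier Work}

Global solutions of \eqref{Pr} are due to Oleinik \cite{OS}, and their higher regularity to Guo and Iyer \cite{GI} and to Wang and Zhang \cite{WZ1}. Serrin \cite{Serrin} proved convergence to the Blasius flow, and rates were obtained in \cite{Iyer,WZ2}. Jia, Lei and Yuan \cite{JLY} found the sharp rate $x^{-1}$. Gao and Zhao \cite{GZ} extended it to higher derivatives for data with Gaussian decay. These rates are better than \eqref{t1}, but they concern only the leading layer. The full hierarchy was constructed for small $x$ in \cite{GI} and for all $x$ in \cite{IM}, which is the closest work to ours. We use none of these results.

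We do borrow several ideas. The quotient of the stream function by the background velocity is the good unknown of \cite{GI,IM}. Comparing two flows on equal streamlines goes back to von Mises \cite{Mises}. In his variables \eqref{Pr} is a porous medium equation, and our energy corresponds to the $H^{-1}$ norm, whose use for such equations is classical \cite{Brezis}. Our unknown $R$ is, up to sign, the perturbation of the momentum integral of von K\'arm\'an \cite{Karman}, taken above a streamline. The lifting of the wall value in Section \ref{sec:lin} is the linearization of Prandtl's transposition theorem \cite{Prandtl}.

Besides the facts about $f$ above, we quote only the parabolic maximum principle and the local Schauder estimate \eqref{schauder}, both for uniformly parabolic equations.

\subsection{Notation}

We write $\langle z\rangle=1+z$. The function $\chi$ is a smooth cutoff, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Implicit constants never depend on $\eps$ or $\delta_*$. We say that $f$ belongs to $S^\beta_m$ \emph{with order $n$} if its weak derivatives satisfy
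\[
|\p_x^k\p_y^jf|\lesssim s^{-\beta-k-\frac j2}\langle z\rangle^{-m}\qquad\text{for }k+j\le n .
\]
The best constant is the norm of $f$, and $f\in\gamma S^\beta_m$ means that this norm is $\lesssim\gamma$. The following rules are immediate, and we use them without comment:
\begin{gather*}
S^\beta_m\cdot S^{\beta'}_{m'}\subset S^{\beta+\beta'}_{m+m'},\qquad \p_xS^\beta_m\subset S^{\beta+1}_m,\qquad \p_yS^\beta_m\subset S^{\beta+\frac12}_m,\\
\int_y^\infty S^\beta_m\subset S^{\beta-\frac12}_{m-1},\qquad \int_0^yS^\beta_m\subset S^{\beta-\frac12}_0\qquad(m>1).
\end{gather*}
Each differentiation lowers the order by one, and the other operations preserve it.

\subsection{Outline of the Proof}

Let $w=au-a_y\int_0^yu$ and $R=\int_y^\infty w$. If $[a,b]$ solves the Prandtl equation, then $Lu=G$ becomes
\[
aR_x+bR_y-R_{yy}=a\int_y^\infty G,\qquad R_y|_{y=0}=0 .
\]
This has no zeroth order term and no term nonlocal in $R$. Its energy identity needs neither concavity of the background nor closeness to Blasius. It replaces the three coupled families of weighted estimates in \cite[Section 2]{IM}.

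The nonlinear equation only adds the flux $w^2/(2a^2)$. It is solved by contraction in the same norm, with no separate top order argument. Derivatives in $y$ come from integrating the equation, and the weights in $z$ are added at the end by a barrier. All of this is done in Section \ref{sec:abs}.

Sections \ref{sec:nl} and \ref{sec:lin} deduce the nonlinear and linearized layers. Since $\alpha>\frac3{10}$, a cutoff at $z\sim1$ suffices for the last layer in Section \ref{sec:last}. Appendix \ref{app} treats the Euler layers and the corner.

\section{An Abstract Prandtl Problem}\label{sec:abs}

\subsection{Formulation and Good Unknowns}

Fix $m\ge2$. A \emph{background of order $r$} is a field $[a,b]$ such that
\[
a-1\in S^0_m\text{ with order }r,\qquad a\simeq\min(z,1),\qquad b=-\int_0^ya_x .
\]
Thus $b\in S^{1/2}_0$, $a_x+b_y=0$ and $a_y(x,0)\simeq s^{-1/2}$. The Blasius flow is a background for all $r$ and $m$. For $\lambda\in\{0,1\}$ put
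\[
\Pp_\lambda\rho:=a\rho_x+b\rho_y-\p_y\Big(\frac1a\,\p_y\big(a\rho+\tfrac\lambda2\rho^2\big)\Big).
\]

\begin{lemma}\label{good}
If $aa_x+ba_y=a_{yy}$, then $L\big((aq)_y\big)=\Pp_0(aq_y)$ for every sufficiently regular $q$.
\end{lemma}

\begin{proof}
Let $\psi=aq$ and $w=a^2q_y=a\psi_y-a_y\psi$. The equation for $a$ gives $w_y-bw=a(\psi_{yy}-b\psi_y-a_x\psi)$. Using $a_x+b_y=0$, we get
\[
\Pp_0(w/a)=w_x-\p_y\Big(\frac{w_y-bw}a\Big)=a\psi_{xy}+a_x\psi_y+b\psi_{yy}-a_y\psi_x-\psi_{yyy}.
\]
This is $L\psi_y$, because $\psi(x,0)=0$.
\end{proof}

For the rest of this section fix $n\ge2$, $K=2n+3$, and a background of order $K+2$. The background need not solve any equation. Call $f$ \emph{flat} if $\p_x^kf|_{x=0}=0$ for all $k<K$.

\begin{proposition}\label{core}
Let $G\in S^{3/2}_m$ be flat, with order $K$ and norm $\gamma$. Suppose that $\lambda=0$, or that $\lambda=1$ and $\gamma$ is small in terms of the bounds on the background. Then there is $U\in\gamma S^\alpha_m$, with order $n$, such that
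\[
\Pp_\lambda(aU)=G,\qquad U|_{x=0}=0 .
\]
\end{proposition}

Set $g=\int_y^\infty G$, which is flat and lies in $\gamma S^1_1$. We shall solve
\begin{equation}\label{Req}
aR_x+bR_y+\p_y(h-R_y)=ag,\qquad (h-R_y)|_{y=0}=0,\qquad R|_{x=0}=0,
\end{equation}
first for a given $h$, and then with $h=\lambda R_y^2/(2a^2)$. In the second case put $\rho=-R_y/a$. Dividing \eqref{Req} by $a$ gives
\[
R_x-b\rho+a^{-1}\p_y\big(a\rho+\tfrac\lambda2\rho^2\big)=g,
\]
and applying $-\p_y$ gives $\Pp_\lambda\rho=G$.

\subsection{Norms and Embeddings}

On $\{z\le1\}$ we have $a=y\tilde a$, where $\tilde a=\int_0^1a_y(x,\tau y)\ud\tau$. This function obeys the bounds of $S^{1/2}_0$ with order $K+1$, and $\tilde a\simeq s^{-1/2}$. The same factorization applies to any function that vanishes at $y=0$. So dividing such a function by $a$ preserves its class and costs one order. Since $a=b=b_y=0$ at $y=0$, we obtain
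\begin{equation}\label{coef}
\frac{|\p_x^ka|}a\lesssim s^{-k},\quad \frac{|\p_x^kb|}a\lesssim s^{-k-\frac12}\quad(k\le K),\qquad \frac{a_x}a\in S^1_0,\quad \frac b{a^2}\in S^{1/2}_0,
\end{equation}
the last two with order $K-1$. Also,
\begin{equation}\label{avg}
Tf:=\frac1{a^2}\int_0^yaf=\frac1{\tilde a^2}\int_0^1\tau\,(\tilde af)(x,\tau y)\ud\tau .
\end{equation}
Hence, on $\{z\le1\}$, if $\p_x^{k'}\p_y^{j'}f$ obeys the bound of $S^\beta_0$ for all $k'\le k$ and $j'\le j$, then $\p_x^k\p_y^jTf$ obeys the bound of $S^{\beta-1/2}_0$. Here $k+j\le K$.

Define
\[
\|f\|_\beta^2=\iint s^{2\beta-\frac32}f^2\ud y\ud x,\qquad [f]_\beta=\sum_{k\le K}\|\p_x^kf\|_{\beta+k}.
\]
The norm $[\,\cdot\,]_\beta$ is finite on elements of $S^{\beta'}_1$ with order $K$, whenever $\beta'>\beta$. In particular $[g]_{\alpha+1/2}\lesssim\gamma$. We need two embeddings:
\begin{align}
\|f\|_\beta&\lesssim\|\sqrt af\|_\beta+\|f_y\|_{\beta+\frac12},\label{poinc}\\
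\sup_xs^\beta\|f\|_{L^2_z}&\lesssim\|f\|_\beta+\|f_x\|_{\beta+1}\qquad\text{if }f|_{x=0}=0.\label{slice}
\end{align}
The first is Poincar\'e's inequality on $0<z<2$, together with $a\gtrsim1$ for $z\ge1$. The second follows by differentiating $s^{2\beta-1/2}\int f^2\ud y$ in $x$.

\subsection{The Energy Estimate}

We understand \eqref{Req} in the weak sense: for almost every $x$,
\begin{equation}\label{weak}
\int_0^\infty\big(a(R_x-g)+bR_y\big)\xi+(R_y-h)\xi_y\ud y=0\qquad\text{for all }\xi\in H^1(0,\infty).
\end{equation}
Write $R_k=\p_x^kR$ and
\[
A_k=\|\sqrt aR_k\|_{\alpha-\frac12+k},\qquad B_k=\|\p_yR_k\|_{\alpha+k}.
\]

\begin{lemma}\label{energy}
Let $g$ and $h$ be flat, with $\Lambda:=[g]_{\alpha+1/2}+[h]_\alpha<\infty$. Then \eqref{Req} has a unique flat solution with $A_k,B_k<\infty$ for $k\le K$, and $\sum_{k\le K}(A_k+B_k)\lesssim\Lambda$.
\end{lemma}

\begin{proof}
Replace $H^1$ in \eqref{weak} by a finite dimensional subspace. This gives a linear system of ordinary differential equations with a positive definite mass matrix. Its solution with zero initial value has $K+1$ derivatives in $L^2_{\rm loc}$. By flatness, $R_k|_{x=0}=0$ for $k\le K$. We estimate this solution, restricting all norms to $0<x<X$.

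The function $R_k$ satisfies \eqref{weak} with $h$ replaced by $\p_x^kh$ and $g$ replaced by $g_k$, where
\[
ag_k=\p_x^k(ag)-\sum_{j=1}^k\binom kj\big(\p_x^ja\,R_{k+1-j}+\p_x^jb\,\p_yR_{k-j}\big).
\]
Put $\Lambda_k=\Lambda+\sum_{j\le k}(A_j+B_j)$. By \eqref{coef},
\[
\|\sqrt ag_0\|_{\alpha+\frac12}\lesssim\Lambda,\qquad \|\sqrt ag_k\|_{\alpha+\frac12+k}\lesssim\Lambda_{k-1}+A_k\quad(k\ge1).
\]
Since $a_x+b_y=0$ and $b(x,0)=0$, we have $\int(a\p_xR_k+b\p_yR_k)R_k\ud y=\frac12\p_x\int aR_k^2\ud y$. Testing the $k$th equation with $s^{2\alpha+2k-3/2}R_k$ therefore gives
\begin{equation}\label{en}
B_k^2+\big(\tfrac34-\alpha-k\big)A_k^2\le\|\sqrt ag_k\|_{\alpha+\frac12+k}A_k+\Lambda B_k .
\end{equation}
For $k=0$ both terms on the left are positive, so $\Lambda_0\lesssim\Lambda$.

For $k\ge1$, \eqref{en} gives $B_k\lesssim A_k+\Lambda_{k-1}$. Now test the $(k-1)$st equation with $s^{2\alpha+2k-5/2}R_k$. The term $a\p_xR_{k-1}$ produces $A_k^2$, and Cauchy--Schwarz applied to the other terms yields
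\[
A_k^2\lesssim\Lambda_{k-1}(A_k+B_k)\lesssim\Lambda_{k-1}A_k+\Lambda_{k-1}^2 .
\]
Thus $\Lambda_k\lesssim\Lambda_{k-1}$, and so $\Lambda_K\lesssim\Lambda$.

This bound is independent of $X$ and of the subspace. By \eqref{poinc} it controls $R_k$ in $L^2_{\rm loc}([0,\infty);H^1)$ for $k\le K$. A weak limit along increasing subspaces with dense union is the required solution. Uniqueness follows from \eqref{en} with $k=0$.
\end{proof}

\subsection{Pointwise Estimates}

Let $\X$ be the Banach space of flat functions with finite norm
\[
\|w\|_\X=[w]_\alpha+\sum_{k\le K-2}\big\|s^{\alpha+k}a^{-2}\p_x^kw\big\|_{L^\infty}.
\]
When at most $K$ derivatives fall on a product of two functions, one factor receives at most $K/2\le K-2$ of them. We estimate that factor, divided by $a^2$, in $L^\infty$. With \eqref{coef} this gives
\begin{equation}\label{alg}
\|w\tilde w/a^2\|_\X\lesssim\|w\|_\X\|\tilde w\|_\X .
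\end{equation}

\begin{lemma}\label{sup}
Let $g\in\gamma S^1_1$ be flat with order $K$, let $h\in\X$, and put $\Gamma=\gamma+\|h\|_\X$. The solution of \eqref{Req} satisfies $\|R_y\|_\X\lesssim\Gamma$, and $|R_k|\lesssim\Gamma s^{\frac12-\alpha-k}$ for $k\le K-1$.
\end{lemma}

\begin{proof}
Lemma \ref{energy} bounds $[R_y]_\alpha$. Together with \eqref{poinc} and \eqref{slice}, it also gives
\begin{equation}\label{H1}
\|R_k\|_{L^\infty_z}\lesssim\|R_k\|_{H^1_z}\lesssim\Gamma s^{\frac12-\alpha-k},\qquad k\le K-1 .
\end{equation}
By \eqref{weak}, the flux $\Phi=h-R_y$ vanishes at $y=0$ and satisfies
\begin{equation}\label{far}
\Phi_y=a(g-R_x)-bR_y .
\end{equation}
Integrating, and using $b_y=-a_x$, we find
\begin{equation}\label{near}
\frac\Phi{a^2}=-\frac b{a^2}R+T\Big(g-R_x-\frac{a_x}aR\Big).
\end{equation}
Let $k\le K-2$. On $\{z\le1\}$, formula \eqref{near} with \eqref{coef}, \eqref{avg} and \eqref{H1} gives $|\p_x^k\Phi|\lesssim\Gamma a^2s^{-\alpha-k}$.

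On any unit interval in $\{z\ge1\}$, the definition of $\Phi$, \eqref{far} and \eqref{H1} bound both $\p_x^k\Phi$ and $\sqrt s\,\p_y\p_x^k\Phi$ in $L^2_z$ by $C\Gamma s^{-\alpha-k}$. So the same pointwise bound holds there. Since $R_y=h-\Phi$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{core}]
\emph{Step 1: existence.} Send $w\in\X$ to $-R_y$, where $R$ solves \eqref{Req} with $h=\lambda w^2/(2a^2)$. For $\lambda=0$ this map is constant. For $\lambda=1$ and small $\gamma$, Lemma \ref{sup} and \eqref{alg} show that it is a contraction on a ball of radius $C\gamma$. In both cases there is a fixed point with $\|w\|_\X\lesssim\gamma$. Put $U=w/a^2$ and $\rho=aU$. Then
\[
R_y=-a^2U,\qquad \Phi/a^2=U+\tfrac\lambda2U^2 .
\]
When $\lambda=1$ we may assume $|U|\le\frac12$. So in both cases $U$ is a smooth function of $\Phi/a^2$ that vanishes at $0$.

\emph{Step 2: derivatives in $y$.} We show by induction on $J\le K-2$ that
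\begin{equation}\label{ind}
|\p_x^k\p_y^jU|\lesssim\gamma s^{-\alpha-k-\frac j2}\qquad\text{for }j\le J,\quad k\le K-2-J .
\end{equation}
The case $J=0$ is contained in the bound on $\|w\|_\X$. Assume \eqref{ind} for some $J<K-2$. By $R_y=-a^2U$ and \eqref{H1}, $\p_x^k\p_y^jR$ obeys the bound of $\gamma S^{\alpha-1/2}_0$ for $j\le J+1$ and $k\le K-2-J$. Use \eqref{near} on $\{z\le1\}$ and \eqref{far} on $\{z\ge1\}$. They show that $\p_x^k\p_y^j(\Phi/a^2)$ obeys the bound of $\gamma S^\alpha_0$ for $j\le J+1$ and $k\le K-3-J$. The chain rule gives \eqref{ind} for $J+1$.

Hence $U\in\gamma S^\alpha_0$ with order $K-2=2n+1$, and $\Pp_\lambda\rho=G$ holds classically.

\emph{Step 3: the weight.} On $\{z\ge1\}$ the equation reads
\begin{gather*}
\mathcal M\rho:=\rho_x-c_2\rho_{yy}+c_1\rho_y+c_0\rho=G/a,\\
c_2=\frac{1+\lambda U}a,\qquad c_1=\frac{b-a_y/a-\lambda U_y}a,\qquad c_0=-\frac{(a_y/a)_y}a .
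\end{gather*}
In this region $c_2\simeq1$, and $c_2,c_1,c_0$ obey the bounds of $S^0_0$, $S^{1/2}_0$, $S^1_m$ with order $2n$. For $W=s^{-\alpha}z^{-m}$ we compute
\[
\frac{s\,\mathcal MW}W=\frac m2-\alpha-\frac{m(m+1)c_2}{z^2}-\frac{m\sqrt s\,c_1}z+sc_0\ge\frac14\qquad\text{for }z\ge z_0,
\]
where $z_0$ is a large constant. We have $|G/a|\lesssim\gamma W/s$ on $\{z\ge z_0\}$, $|\rho|\lesssim\gamma W$ on $\{z=z_0\}$, and $\rho=0$ at $x=0$. Since $\rho$ and the coefficients are bounded, the maximum principle gives $|\rho|\lesssim\gamma W$ on $\{z\ge z_0\}$. By Step 2 this bound holds on all of $\{z\ge1\}$.

For the derivatives we use the local Schauder estimate \cite[Chapter IV, Theorem 10.1]{LSU}. Let $\mathcal M$ be uniformly parabolic on a rectangle $\Omega$, with coefficients bounded in $W^{2n,\infty}$, and let $\Omega'$ be a compact subrectangle of $\Omega$ at positive distance from its parabolic boundary. Then
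\begin{equation}\label{schauder}
\|\rho\|_{W^{n,\infty}(\Omega')}\lesssim\|\rho\|_{L^\infty(\Omega)}+\|\mathcal M\rho\|_{W^{2n,\infty}(\Omega)} .
\end{equation}
The rectangle $\Omega'$ may touch the initial side of $\Omega$ if $\rho=0$ on that side.

Take a point $(x_1,y_1)$ with $z\ge3$, and put $s_1=1+x_1$. If $x_1\le1$, apply \eqref{schauder} on $[0,2]\times\{|y-y_1|\le\frac12\}$. If $x_1>1$, apply it on $\{|x-x_1|\le s_1/2,\ |y-y_1|\le\sqrt{s_1}/2\}$, after rescaling $x$ by $s_1$ and $y$ by $\sqrt{s_1}$. The rescaled coefficients are uniformly bounded, and $W$ is comparable to a constant on each rectangle. We obtain $|\p_x^k\p_y^j\rho|\lesssim\gamma s^{-k-j/2}W$ on $\{z\ge3\}$ for $k+j\le n$. Together with Step 2, this proves the proposition.
\end{proof}

Integrating $u_x$ directly would lose one weight in the vertical velocity. The equation recovers it.

\begin{lemma}\label{vert}
Let $[a,b]$ be any background of order $n+1$. Let $u\in\gamma S^\alpha_m$ with order $n+1$, and suppose $Lu\in\gamma S^{\alpha+1}_{m+1}$ with order $n$. Then $\bar v=-\int_0^yu_x\in\gamma S^{\alpha+1/2}_0$ and $v=\int_y^\infty u_x\in\gamma S^{\alpha+1/2}_m$, both with order $n$.
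\end{lemma}

\begin{proof}
The claim for $\bar v$ is clear. In conservation form,
\[
Lu=u_x+2\big((a-1)u\big)_x+\big(bu+(a-1)\bar v-u_y\big)_y .
\]
Hence $v=bu+(a-1)\bar v-u_y+\int_y^\infty\big(Lu-2((a-1)u)_x\big)$. Every term lies in $\gamma S^{\alpha+1/2}_m$, because $2m\ge m+1$.
\end{proof}

\section{The Nonlinear Layer, $i=0$}\label{sec:nl}

\begin{proposition}\label{nonlin}
Let $n,m\ge2$ and $r\ge10n+27$. Suppose that $\bar U^0_p$ is compatible to order $2n+5$, and that $\|\langle y\rangle^m(\bar U^0_p-\bar u_*(0,\cdot))\|_{C^r}\le\delta_*$ with $\delta_*$ small. Then \eqref{Pr} has a global solution such that, with order $n$,
\[
\bar u^0_p-\bar u_*\in\delta_*S^\alpha_m,\qquad \bar v^0_p-\bar v_*\in\delta_*S^{\alpha+1/2}_0,\qquad v^0_p-v_*\in\delta_*S^{\alpha+1/2}_m .
\]
In particular $[\bar u^0_p,\bar v^0_p]$ is a background of order $n$.
\end{proposition}

\begin{proof}
We shall use Proposition \ref{core} with $n+1$ in place of $n$. So $K=2n+5$ and $r-4K\ge K+2$. Let $u_k$ and $u^*_k$ be the Taylor coefficients in Lemma \ref{taylor}, and put
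\[
a=\bar u_*+\chi(x)\sum_{k\le K}\frac{x^k}{k!}(u_k-u_k^*),\qquad b=-\int_0^ya_x,\qquad G=a_{yy}-aa_x-ba_y .
\]
By that lemma, $a-\bar u_*\in\delta_*S^\alpha_m$ with order $K+2$, and this difference vanishes at $y=0$. So $[a,b]$ is a background, with bounds independent of $\delta_*$. The function $G$ is flat by the choice of the $u_k$. It is supported in $\{x\le2\}$ and lies in $\delta_*S^{3/2}_m$ with order $K$. Proposition \ref{core} gives $U\in\delta_*S^\alpha_m$, with order $n+1$, such that $\rho=aU$ solves $\Pp_1\rho=G$.

We now assign the velocity $u=a+\rho$ to each streamline of $[a,b]$, and move the streamlines so as to conserve mass. Define
\[
\eta(x,y)=\int_0^y\frac{\ud y'}{1+U},\qquad \bar u^0_p\big(x,\eta(x,y)\big)=u(x,y),\qquad \bar v^0_p=-\int_0^\eta\p_x\bar u^0_p .
\]
Then $\int_0^{\eta}\bar u^0_p=\int_0^ya$, so the two flows have the same stream function at corresponding points. Consequently
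\[
\p_\eta=\frac ua\,\p_y,\qquad \bar u^0_p\,\p_x|_\eta+\bar v^0_p\,\p_\eta=\frac ua\,(a\p_x+b\p_y).
\]
The second identity holds because both vector fields annihilate the stream function and both send $x$ to $u$. Therefore
\[
(\bar u^0_p\p_x+\bar v^0_p\p_\eta-\p_\eta^2)\bar u^0_p=\frac ua\Big(au_x+bu_y-\p_y\frac{uu_y}a\Big)=\frac ua(\Pp_1\rho-G)=0 .
\]
The initial and boundary conditions hold because $U|_{x=0}=0$ and $u|_{y=0}=0$.

For the estimates, note that $y-\eta=\int_0^yU/(1+U)\in\delta_*S^{\alpha-1/2}_0$. After rescaling $x$ by $s$ and $y$ by $\sqrt s$ around any point, the change of variables differs from the identity by $O(\delta_*s^{-\alpha})$ in $W^{n+1,\infty}$. So its inverse has the form $y=\eta+d(x,\eta)$ with $d\in\delta_*S^{\alpha-1/2}_0$. By the chain rule, the substitutions $\eta\mapsto\eta+\tau d$, $0\le\tau\le1$, preserve the classes $S^\beta_m$ with order $n+1$. Hence
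\[
(\bar u^0_p-a)(x,\eta)=\rho(x,\eta+d)+d\int_0^1a_y(x,\eta+\tau d)\ud\tau\ \in\ \delta_*S^\alpha_m .
\]
This proves the first claim, with order $n+1$. As $\bar u^0_p-\bar u_*$ vanishes on the wall, it also gives $\bar u^0_p\simeq\min(z,1)$.

Finally, $L(\bar u^0_p-\bar u_*)=0$ when $L$ is formed with the average of the two flows. Lemma \ref{vert} gives the other two claims.
\end{proof}

\section{The Linearized Layers, $i=1,\dots,N_1-1$}\label{sec:lin}

From now on $[a,b]=[\bar u^0_p,\bar v^0_p]$.

\subsection{Removing the Initial and Wall Values}

\begin{proposition}\label{linear}
Let $n\ge2$, $r\ge10n+27$ and $2\le m\le m_0$. Suppose that the background $[a,b]$, the forcing $F\in S^{3/2}_{m+1}$ and the wall value $e(x)\in S^{1/2}_0$ all have order $r$. Let $u_0$ be compatible to order $2n+5$, with $\|\langle y\rangle^mu_0\|_{C^r}\lesssim1$. Then
\[
Lu=F,\qquad u|_{y=0}=e,\qquad u|_{x=0}=u_0
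\]
has a solution such that $u\in S^\alpha_m$ and $\int_y^\infty u_x\in S^{\alpha+1/2}_m$, with order $n$.
\end{proposition}

\begin{proof}
Let $K=2n+5$ and $\hat u=\chi(x)\sum_{k\le K}x^ku_k/k!$, with $u_k$ as in Lemma \ref{taylor}. Then $G=F-L\hat u$ is flat and lies in $S^{3/2}_m$ with order $K$. Proposition \ref{core} gives $U\in S^\alpha_m$, with order $n+1$, such that $\Pp_0(aU)=G$. Put
\[
q=\frac{e(x)-\hat u(x,0)}{a_y(x,0)}+\int_0^yU,\qquad u=\hat u+(aq)_y=\hat u+aU+a_yq .
\]
By Lemma \ref{good}, $Lu=L\hat u+G=F$. Clearly $u(x,0)=e(x)$. Since $e(0)=u_0(0)$, we have $q|_{x=0}=0$, and so $u|_{x=0}=u_0$.

Because $\alpha<\frac12$, we have $q\in S^{\alpha-1/2}_0$. Hence $u\in S^\alpha_m$ with order $n+1$, and Lemma \ref{vert} completes the proof.
\end{proof}

\subsection{The Forcing}

We view the Euler terms as functions of $(x,y)$. Since $\p_y=\kappa\p_Y$, the bounds of Lemma \ref{euler} imply
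\begin{equation}\label{Ecl}
u^j_E,\ v^j_E\in S^{1/2}_0,\qquad \tilde v^j:=v^j_E(x,\kappa y)-v^j_E(x,0)\in\kappa S^1_{-1},
\end{equation}
the second with one order less. We also recall that $u^0_p\in S^0_{m_0}$ and $v^0_p\in S^{1/2}_{m_0}$.

\begin{lemma}\label{forcing}
Let $i\ge0$ and $m=m_i$. Suppose that $u^j_p\in S^\alpha_m$ and $v^j_p\in S^{\alpha+1/2}_m$ for $1\le j\le i$, and that the Prandtl terms up to index $i$ have order $n$. Suppose that the Euler terms up to index $i+1$ satisfy \eqref{Ecl} with order $n-1$, and that $v^{j+1}_E+v^j_p=0$ on the wall for $j\le i$. Then, with order $n-4$,
\[
\Rr_1\in\kappa S^{3/2}_{m-1}\quad\text{if }i=0,\qquad\quad \Rr_{i+1}-\Rr_i-\kappa^iLu^i_p\in\kappa^{i+1}S^{3/2}_{m-1}\quad\text{if }i\ge1 .
\]
\end{lemma}

\begin{proof}
Let $i=0$. Here $\uu=a+\kappa u^1_E$ and $\vv=b+\tilde v^1$. By \eqref{Pr},
\[
\Nn^u=\kappa u^1_Ea_x+\tilde v^1a_y-\eps a_{xx}+\kappa(u^0_p\p_x+v^0_p\p_y)u^1_E\in\kappa S^{3/2}_{m-1}.
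\]
Each term of $\Nn^v$ lies in $S^{3/2}_m$, so $\eps\p_x\int_y^\infty\Nn^v\in\eps S^2_{m-1}$.

Now let $i\ge1$. Unprimed symbols refer to $(E_i,p_{i-1})$ and primed symbols to $(E_{i+1},p_i)$. Write $[u,v]=[u^i_p,v^i_p]$ and $\bar v=v-v|_{y=0}$. The wall conditions give
\[
\uu'-\uu=\kappa^i(u+\kappa u^{i+1}_E),\qquad \vv'-\vv=\kappa^i(\bar v+\tilde v^{i+1}).
\]
Summing such increments, we find
\begin{equation}\label{close}
\uu'-a\in\kappa S^\alpha_0,\qquad \vv'-b\in\kappa S^{\alpha+1/2}_{-1},\qquad p^u-(a-1)\in\kappa S^\alpha_m .
\end{equation}
The increment of $(\uu\p_x+\vv\p_y-\Delta_\eps)p^u$ equals $\kappa^i$ times
\[
\uu'u_x+\vv'u_y+(u+\kappa u^{i+1}_E)\p_xp^u+(\bar v+\tilde v^{i+1})\p_yp^u-u_{yy}-\eps u_{xx}.
\]
By \eqref{Ecl} and \eqref{close}, this differs from $Lu$ by an element of $\kappa S^{1+2\alpha}_{m-1}+\kappa S^{3/2}_{m-1}$. As $\alpha\ge\frac14$, that element lies in $\kappa S^{3/2}_{m-1}$. The increment of $(p^u\p_x+p^v\p_y)E^u$ is
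\[
\kappa^i(u\p_x+v\p_y)(E')^u+\kappa^{i+1}(p^u\p_x+p^v\p_y)u^{i+1}_E .
\]
It lies in $\kappa^{i+1}S^{3/2}_m$, because $(E')^u-1\in\kappa S^{1/2}_0$.

Finally, in $\Nn^v$ the horizontal velocities lie in $S^0_0$ and the vertical ones in $S^{1/2}_0$. Their increments lie in $\kappa^i$ times these classes, and every term contains a Prandtl factor of weight $m$. So the increment of $\Nn^v$ lies in $\kappa^iS^{3/2}_m$, and it contributes an element of $\kappa^{i+2}S^2_{m-1}$ to $\Rr$. At most three derivatives have been taken, which accounts for the order.
\end{proof}

\subsection{The Induction}\label{induction}

Since $n_i\ge33$, we have $n_{i-1}-4\ge10n_i+27$. Proposition \ref{nonlin} therefore gives the leading layer, with weight $m_0$ and order $n_0$.

Let $1\le i\le N_1$, and suppose that each Prandtl layer $j<i$ has been constructed with weight $m_j$ and order $n_j$. Then $v^{i-1}_p(x,0)\in S^{1/2}_0$, and Lemma \ref{euler} gives $[u^i_E,v^i_E]$ with order $n_{i-1}-1$. For $i\ge2$, \eqref{lin} and \eqref{Fi} give $\Rr_{i-1}+\kappa^{i-1}Lu^{i-1}_p=0$. So for every $i\ge1$, Lemma \ref{forcing} yields
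\begin{equation}\label{Fest}
F^{(i)}_p\in S^{3/2}_{m_{i-1}-1}\subset S^{3/2}_{m_i+1}\qquad\text{with order }n_{i-1}-4 .
\end{equation}
Proposition \ref{linear}, with $e=-u^i_E(x,0)$, now solves \eqref{lin} with weight $m_i$ and order $n_i$. This closes the induction.

\section{The Last Layer, $i=N_1$}\label{sec:last}

Write $N=N_1$ and $m=m_N$. Let $[u,v]$ be the solution of \eqref{lin} for $i=N$ that we have just constructed. Its flux $Q(x)=\int_0^\infty u\ud y$ satisfies $Q'(x)=v(x,0)$. Define
\[
\theta=\big(Q(x)-Q(0)\big)\chi(z),\qquad [u^N_p,v^N_p]=[u+\theta_y,\ v-\theta_x].
\]
This field is divergence free, and $v^N_p$ vanishes both at $y=0$ and at $y=\infty$. The function $u^N_p$ agrees with $u$ at $x=0$ and at $y=0$. Since $\alpha<\frac12$, we have $\theta\in S^{\alpha-1/2}_m$. Hence $u^N_p\in S^\alpha_m$ and $v^N_p\in S^{\alpha+1/2}_m$, with order $n_N-1$.

\begin{proof}[Proof of Theorem \ref{main}]
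The terms of \eqref{exp} and the bounds \eqref{t1}--\eqref{t4} are provided by Section \ref{induction}, Lemma \ref{euler} and the preceding paragraph. Their wall values cancel by construction, and $G_R=0$ by \eqref{res}.

Apply Lemma \ref{forcing} with $i=N$ and $[u^{N+1}_E,v^{N+1}_E]=0$. This is allowed because $v^N_p|_{y=0}=0$. We have $\Rr_N\in\kappa^NS^{3/2}_m$ by \eqref{Fest}, and $Lu^N_p\in S^{\alpha+1}_m$. Therefore
\[
F_R=-\kappa^{-N_2}\Rr(E_N,p_N)\in\kappa^{N_1-N_2}S^{\alpha+1}_1=\eps^{100}S^{\alpha+1}_1,
\]
with order $n_N-5\ge\ell$. The square of the left side of \eqref{t5} is thus at most
\[
C\eps^{200}\iint s^{\frac{11}{10}-2\alpha-2}\langle z\rangle^{-2}\ud y\ud x=C\eps^{200}\int_0^\infty s^{-\frac25-2\alpha}\ud x .
\]
The integral converges because $\alpha>\frac3{10}$.
\end{proof}

\appendix

\section{Euler Layers and Compatibility Conditions}\label{app}

The two definitions below are those of \cite[Appendix A]{IM}, with the orders made explicit.

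\subsection{Euler Layers}

\begin{definition}\label{ellcomp}
The datum $V^i_E$ is \emph{compatible} if it is the trace on $\{x=0\}$ of the Poisson extension of a function $g_i$ on $\mathbb R$ with the following properties. It equals $-v^{i-1}_p(x,0)$ for $x\ge0$, it vanishes to the left of a fixed point, and it is bounded in $W^{n_{i-1},\infty}(-\infty,1)$ uniformly in $\eps$.
\end{definition}

Since $v^{i-1}_p(x,0)\in S^{1/2}_0$, the function $g_i$ satisfies the hypothesis of the next lemma with $n=n_{i-1}$.

\begin{lemma}\label{euler}
Suppose $|g^{(k)}(t)|\lesssim(1+|t|)^{-1/2-k}$ on $\mathbb R$ for $k\le n$. Then the Poisson extension $v_E$ of $g$ has a conjugate $u_E$, satisfying the differential equations in \eqref{CR}, such that
\[
|\p_x^k\p_Y^j[u_E,v_E]|\lesssim(s+Y)^{-\frac12-k-j}\qquad\text{for }x\ge0,\quad Y>0,\quad k+j\le n-1 .
\]
In particular \eqref{t4} holds for $k+j+l\le n-1$.
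\end{lemma}

\begin{proof}
Let $\zeta=x+\mathrm iY$ and define
\[
-u_E+\mathrm iv_E=\mathcal C(\zeta):=\frac1\pi\int_{\mathbb R}\frac{g(t)}{t-\zeta}\ud t .
\]
It suffices to bound $\mathcal C^{(k)}$ at a given point. Let $\omega=0$ if $Y\ge s$, and let $\omega(t)=\chi(4|t-x|/s)$ otherwise.

On the support of $1-\omega$ we have $|t-\zeta|\gtrsim s+Y+|t|$. So $(1-\omega)g$ contributes at most
\[
C\int_{\mathbb R}(1+|t|)^{-\frac12}(s+Y+|t|)^{-k-1}\ud t\lesssim(s+Y)^{-\frac12-k}.
\]
If $Y<s$, then $\omega g$ contributes $\frac1\pi\int\phi(t)(t-\zeta)^{-1}\ud t$, where $\phi=(\omega g)^{(k)}$. The function $\phi$ is supported in $I=\{|t-x|\le s/2\}$, and there $|\phi|+s|\phi'|\lesssim s^{-1/2-k}$. Write $\phi(t)=(\phi(t)-\phi(x))+\phi(x)$ and use $|\int_I(t-\zeta)^{-1}\ud t|\le\pi$. The contribution is then $O(s^{-1/2-k})$, as required.
\end{proof}

\subsection{Prandtl Layers}

We treat together the nonlinear problem \eqref{Pr}, for which $u_0=\bar U^0_p$ and $e=0$, and the linear problem of Proposition \ref{linear}. A subscript $k$ denotes $\p_x^k$ at $x=0$. Put $a_0=\bar U^0_p$ and $\psi_k=\int_0^yu_k$. Applying $\p_x^k$ formally to either equation at $x=0$ gives
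\begin{equation}\label{rec}
a_0u_{k+1}-a_0'\psi_{k+1}=H_k,\qquad u_{k+1}(0)=e_{k+1}.
\end{equation}
In the nonlinear case,
\[
H_k=u_k''-\sum_{j=1}^k\binom kj(u_ju_{k+1-j}-u_j'\psi_{k+1-j}).
\]
In the linear case,
\[
H_k=u_k''+F_k-\sum_{j=1}^k\binom kj(a_ju_{k+1-j}-a_j'\psi_{k+1-j})-\sum_{j=0}^k\binom kj(a_{j+1}u_{k-j}+b_ju_{k-j}').
\]
In both cases $H_k$ involves only $u_0,\dots,u_k$ and known functions. The left side of \eqref{rec} equals $a_0^2(\psi_{k+1}/a_0)'$. So a smooth solution requires $H_k=O(y^2)$, and it is then given by
\begin{equation}\label{uk}
u_{k+1}=\frac{H_k}{a_0}+a_0'\Big(\frac{e_{k+1}}{a_0'(0)}+\int_0^y\frac{H_k}{a_0^2}\Big).
\end{equation}

\begin{definition}\label{parcomp}
The datum is \emph{compatible to order $K$} if $u_0(0)=e(0)$ and, successively for $k=0,\dots,K-1$, we have $H_k(0)=H_k'(0)=0$, with $u_{k+1}$ defined by \eqref{uk}.
\end{definition}

Let $Z^r$ be the space of functions of $y$ whose derivatives up to order $r$ are $O(\langle y\rangle^{-m})$.

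\begin{lemma}\label{taylor}
Under the hypotheses of Proposition \ref{linear}, $\|u_k\|_{Z^{r-4k}}\lesssim1$ for $k\le K=2n+5$. Under those of Proposition \ref{nonlin}, $\|u_k-u^*_k\|_{Z^{r-4k}}\lesssim\delta_*$ for $k\le K$, where $u^*_k=\p_x^k\bar u_*|_{x=0}$.
\end{lemma}

\begin{proof}
We argue by induction on $k$. Each term of $H_k$ has a factor of weight $m$ and uses at most two more derivatives, so $H_k\in Z^{r-4k-2}$. Dividing by $a_0$ a function that vanishes at $0$ costs one derivative. By compatibility, therefore, $H_k/a_0^2\in Z^{r-4k-4}$. Its primitive is bounded and $a_0'\in Z^{r-1}$, so \eqref{uk} gives $u_{k+1}\in Z^{r-4k-4}$.

The Blasius flow is a smooth solution, so the $u^*_k$ obey the nonlinear recursion, with $H_k^*(0)=(H_k^*)'(0)=0$. By induction, $H_k-H^*_k=O(\delta_*)$ in $Z^{r-4k-2}$. Also $u^*_0/a_0-1=O(\delta_*)$ in $Z^{r-1}$. The identity
\[
\frac{H_k}{a_0^2}-\frac{H_k^*}{(u_0^*)^2}=\frac{H_k-H_k^*}{a_0^2}+\frac{H_k^*}{(u_0^*)^2}\Big(\frac{(u_0^*)^2}{a_0^2}-1\Big)
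\]
shows that its left side is $O(\delta_*)$ in $Z^{r-4k-4}$. Subtracting the two versions of \eqref{uk} completes the induction.
\end{proof}

\end{document}
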